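# A polynomial Burton–Keane estimate under finite energy alone

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every translation-invariant bond percolation on $\mathbb Z^d$ with uniform finite energy, we show that two distinct clusters go from the endpoints of an edge to distance $n$ with probability $O(n^{-2/11})$. No correlation inequality is assumed. Under the strong FKG condition we obtain $O(n^{-1/2})$, in place of the bound $O((\log n)^{-d/2})$ of Duminil-Copin, Ioffe and Velenik, and we find the optimal constant in their reverse Poincaré inequality. For random-cluster measures with any $q>0$ we obtain $O(n^{-1/3})$. An example shows that, for $d\ge3$, finite energy alone cannot give an exponent larger than $1/3$.

## 1. Introduction and main results

This paper studies how many edges of a dependent percolation model can be pivotal for a connection. Let $G=(V,E)$ be a finite graph without loops, and let $\mathbb P$ be a positive probability measure on $\{0,1\}^E$. We identify a configuration $\omega$ with its set of open edges and put $p_e(\omega)=\mathbb P(\omega_e=1\mid\omega_f,\ f\neq e)$. Two conditions will appear.

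- **(FE)** *Finite energy:* there is $c_{\mathsf{FE}}>0$ such that $c_{\mathsf{FE}}\le p_e\le1-c_{\mathsf{FE}}$ for every $e$.
- **(FKG)** *Strong positive association:* every $p_e$ is a nondecreasing function of $\omega$.

Write $\nabla_ef(\omega)=f(\omega\cup e)-f(\omega\setminus e)$. Extending a result of Chatterjee and Sen [4] for product measures, Duminil-Copin, Ioffe and Velenik [5] proved that (FE) and (FKG) imply, for nondecreasing $f$,
$$\operatorname{Var}(f)\ge\frac{c_{\mathsf{FE}}^3}{(2-c_{\mathsf{FE}})^2}\sum_e(\mathbb E\nabla_ef)^2.\tag{1.1}$$
Thus the pivotal probabilities of a nondecreasing event are bounded in $\ell^2$.

Without (FKG), no $\ell^r$ bound with $r<\infty$ holds for general nondecreasing events. For instance, under the weights $2^{-||\omega|-|E|/2|}$, each edge is pivotal for the majority event with probability bounded away from zero. Our main result is that connection events behave differently.

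Fix a nonempty set $B\subset V$, and call a cluster meeting $B$ a *$B$-cluster*. Let $A_e=A_e(B)$ be the event that the endpoints of $e$ lie in two distinct $B$-clusters of $\omega\setminus e$. When $B=\{s,t\}$, this says that $e$ is pivotal for $\{s\leftrightarrow t\}$.

**Theorem 1.1.** *Assume (FE). There is $C=C(c_{\mathsf{FE}})$ such that*
$$\sum_{e\in E}\mathbb P(A_e)^{11/2}\le C|B|.$$
*When $B=\{s,t\}$, the right-hand side may be replaced by $C\,\mathbb P(s\leftrightarrow t)\,\mathbb P(s\nleftrightarrow t)$.*

Under the hypotheses of [5], the exponent can be lowered to $2$.

**Theorem 1.2.** *Assume (FE) and (FKG). Then*
$$\sum_{e\in E}\mathbb P(A_e)^2\le8c_{\mathsf{FE}}^{-3}|B|.\tag{1.2}$$
*Moreover, (1.1) holds with the constant $c_{\mathsf{FE}}(1-c_{\mathsf{FE}})$, which is optimal. With half of this constant, it holds for all functions $f$, monotone or not.*

The best-known finite-energy models without (FKG) are the random-cluster measures with $q<1$. Given $q>0$, edge weights $v_e>0$ and a partition $\xi$ of $B$, the random-cluster measure is
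$$\phi(\omega)\propto q^{k^\xi(\omega)}\prod_{e\in\omega}v_e,\tag{1.3}$$
where $k^\xi$ counts clusters after each class of $\xi$ has been identified to a point.

**Theorem 1.3.** *If all the numbers $v_e$ and $v_e/q$ lie in $[1/K,K]$, then*
$$\sum_{e\in E}\phi(A_e)^3\le C(K)|B|.\tag{1.4}$$
*This statement is false for every exponent smaller than $3$, even when $|B|=2$.*

The proof of Theorem 1.1 compares the two states of an edge $e$ on the event $A_e$. Seen from an endpoint of $e$, the cluster is a sequence of pieces separated by bridges. When $e$ is closed, a form of Kraft's inequality shows that few vertices can see a sequence whose volume grows without large jumps. When $e$ is open, it belongs to a chain of bridges, and large jumps force the bridges to be sparse in that chain. Both estimates are deterministic. Finite energy is used only to change the state of one edge.

## 2. Applications

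### 2.1. Polynomial two-arm bounds

A bond percolation measure on $\mathbb Z^d$ satisfies (FE) or (FKG) if all its finite-dimensional marginals do, with a common constant in the case of (FE). It is a *random-cluster measure* if its marginal on every box is a mixture of measures (1.3), with fixed $q$ and $v_e\equiv v$, and with $B$ the boundary of the box. Subsequential limits of random-cluster measures on tori are translation-invariant examples for every $q>0$.

Let $\Lambda_n=[-n,n]^d\cap\mathbb Z^d$. For an edge $e=\{x,x+\mathbf e_i\}$, let $A_2^e(n)$ be the event $A_e$ for the box $x+\Lambda_n$, with $B$ its inner vertex boundary. Note that the two clusters are allowed to merge outside the box.

**Theorem 2.1.** *Let $d\ge2$, and let $\mathbb P$ be a translation-invariant measure on $\mathbb Z^d$ satisfying (FE). For every edge $e$ and every $n\ge1$,*
$$\mathbb P[A_2^e(n)]\le Cn^{-\kappa},\qquad\kappa=\begin{cases}2/11&\text{in general,}\\1/3&\text{for random-cluster measures with any }q>0,\\1/2&\text{under (FKG).}\end{cases}$$
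*The same bounds hold for the event that the endpoints of $e$ lie in distinct clusters of $\omega\setminus e$, each with at least $n$ vertices. The constant depends only on $d$ and $c_{\mathsf{FE}}$, or on $d,q,v$ in the second case.*

### 2.2. Relation to earlier work

Burton and Keane [2] proved uniqueness of the infinite cluster from translation invariance and finite energy. The rate $(\log n)^{-d/2}$ was obtained in [5] under the additional assumption (FKG).

Polynomial rates were known for models with more structure. For Bernoulli percolation, the argument of Aizenman, Kesten and Newman [1], simplified in [6], gives the exponent $1/2$ up to a logarithm; see Cerf [3]. Hutchcroft proved a version for cluster volumes [8]. He extended it to percolation in a random environment, which includes random-cluster measures with $q\ge1$ [9]. Using that mechanism, Pei [14] recently proved the bound $C(\log n/n)^{1/2}$ for the two-arm event in a box for the FK-Ising model.

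These arguments use independence or conditional independence of edges. The third case of Theorem 2.1 needs neither, and has no logarithmic loss. I know of no earlier explicit rate in the first case. Better exponents are known for some particular models, such as critical Bernoulli site percolation [3] and planar random-cluster measures with $1\le q\le4$ [5]. Those are not improved here.

### 2.3. A limit on the exponent

It is natural to ask whether the exponent $1/2$ survives the removal of (FKG). It does not.

**Theorem 2.2.** *For every $d\ge3$ and $\kappa>1/3$, there is a translation-invariant measure on $\mathbb Z^d$ satisfying (FE) such that $\mathbb P[A_2^e(n)]\ge n^{-\kappa}$ for every edge $e$ and all large $n$.*

For $d\ge3$, the best exponent valid under (FE) alone therefore lies in $[2/11,1/3]$. Theorem 1.3 suggests that it equals $1/3$, but I have not proved this.

## 3. Proof of Theorem 1.1

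Set $\beta=5/3$, $\theta=2/9$ and $r=1+1/\theta=11/2$. These values are chosen so that
$$I:=\int_0^\infty\big[(1+v^{-\beta})^\theta-1\big]\,dv=\theta\,\frac{\Gamma(1-1/\beta)\,\Gamma(1/\beta-\theta)}{\Gamma(1-\theta)}=0.974\ldots<1.\tag{3.1}$$
The identity follows from an integration by parts and the Beta integral.

### 3.1. Pockets and chains

Suppose that closing an open edge splits a $B$-cluster into two parts. If one part misses $B$, we call that part a *pocket* and the edge a *pocket edge*. If both parts meet $B$, we call the edge *essential*. Thus an open edge $e$ is essential exactly when $A_e$ occurs.

After $B$ is identified to a single root, the pockets are the sets cut off from the root by a bridge. Hence any two pockets are nested or disjoint.

The clusters left after closing all essential edges are called *beads*. Beads and essential edges form a forest, and every leaf of this forest meets $B$. A bead is *plain* if it has degree two and misses $B$. A *chain* is a maximal path in the forest, with at least one edge, whose interior beads are plain. Each essential edge belongs to exactly one chain.

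**Lemma 3.1.** *There are at most $2|B|$ chains. Let $e_1,W_1,e_2,\dots,W_k,e_{k+1}$ be the edges and interior beads of an oriented chain, and let $x_i$ be the forward endpoint of $e_i$. The pockets of $\omega\setminus e_i$ containing $x_i$ are exactly the sets $W_i\cup\dots\cup W_j$ with $i\le j\le k$.*

*Proof.* The first claim is the counting argument of [2]. At most $|B|$ beads meet $B$. The number of beads of degree at least three is at most the number of leaves, hence at most $|B|$. Suppressing plain and isolated beads leaves a forest with at most $2|B|$ vertices, whose edges are the chains.

The listed sets are clearly pockets. Conversely, suppose that $f$ separates $x_i$ from $B$ in $\omega\setminus e_i$. Then $f$ is essential in $\omega$, because the side containing $x_i$ reaches $B$ through $e_i$. The final bead of the chain either meets $B$ or has two further branches, each leading to $B$. So $f$ cannot lie beyond that bead, and it is one of $e_{i+1},\dots,e_{k+1}$. ∎

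### 3.2. Two deterministic estimates

Fix masses $\mu_e>0$. A *half-edge* is a pair $h=(e,x)$ with $x$ an endpoint of $e$, and it has mass $\mu_e$. The mass of a vertex set is the total mass of the half-edges at its vertices, whether open or closed. The total mass is $M=2\sum_e\mu_e$.

Given $\omega$ and $h=(e,x)$, let $v_1<\dots<v_k$ be the masses of the pockets containing $x$, where $k\ge0$, and let $v_0=\mu_e$. Define
$$\Phi_h(\omega)=v_k\prod_{j=1}^k\psi\Big(\frac{v_{j-1}}{v_j}\Big),\qquad\psi(u)=\frac{u^\beta}{u^\beta+(1-u)^\beta}.$$

**Lemma 3.2.** *For every $\omega$, we have $\sum_h\Phi_h(\omega)\le M$.*

*Proof.* We first check that $\sum_iu_i=1$ implies $\sum_i\psi(u_i)\le1$. With $z=(1-u)/u$, we have $\psi(u)/u=(1+z)/(1+z^\beta)$. This ratio increases with $u$ on $(0,1/2]$ and equals $1$ at $u=1/2$. That settles the case where all $u_i\le1/2$. If $u_1>1/2$, the same monotonicity gives
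$$\sum_{i\ge2}\psi(u_i)\le\psi(1-u_1)=1-\psi(u_1).$$

The *children* of a pocket are its maximal proper subpockets, together with its half-edges lying in none of them. Their masses add up to that of the pocket. Start from a maximal pocket $S$, and repeatedly move to a child of relative mass $u$ with probability $\psi(u)$, stopping with the remaining probability.

A half-edge $h$ of $S$ is reached with probability $\Phi_h/\operatorname{mass}(S)$. So the half-edges of $S$ contribute at most $\operatorname{mass}(S)$. A half-edge in no pocket contributes its own mass. ∎

**Lemma 3.3.** *Orient the chains of $\omega$ arbitrarily, and let $h(e)$ be the forward half-edge of an essential edge $e$. There is an absolute constant $C$ such that*
$$\sum_{e\text{ essential}}\mu_e\,\Phi_{h(e)}(\omega\setminus e)^{-\theta}\le CM^{1-\theta}|B|^\theta.$$

*Proof.* Consider one chain, with the notation of Lemma 3.1, and let $m_i$ be the mass of $W_i$. For $i\le n\le k$, put
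$$v_{i,n}=m_i+\dots+m_n,\qquad w_{i,n}=m_i\prod_{j=i}^{n-1}\big(1+(m_{j+1}/v_{i,j})^\beta\big)^\theta.$$
Let $L=1/(1-I)$. We claim that every nonincreasing $\varphi:(0,\infty)\to[0,\infty)$ satisfies
$$\sum_{i\le n}w_{i,n}\,\varphi(v_{i,n})\le L\int_0^\infty\varphi.\tag{3.2}$$

For $n=0$ the sum is empty. Assume (3.2) for $n$, write $m=m_{n+1}$, and apply the hypothesis to the nonincreasing function $v\mapsto(1+(m/v)^\beta)^\theta\varphi(v+m)$. By (3.1),
$$\begin{aligned}\sum_{i\le n+1}w_{i,n+1}\,\varphi(v_{i,n+1})&\le m\varphi(m)+L\int_0^\infty\big(1+(m/v)^\beta\big)^\theta\varphi(v+m)\,dv\\&\le(1+LI)\,m\varphi(m)+L\int_m^\infty\varphi.\end{aligned}$$
Since $1+LI=L$ and $m\varphi(m)\le\int_0^m\varphi$, the claim follows.

We have $\psi(u)\ge u^\beta$ and $\beta\theta\le1$, so $\mu_{e_i}\psi(\mu_{e_i}/m_i)^{-\theta}\le m_i$. By Lemma 3.1, the term of $e_i$ is therefore at most $w_{i,k}v_{i,k}^{-\theta}$ for $i\le k$. The term of $e_{k+1}$ equals $\mu_{e_{k+1}}^{1-\theta}$.

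Take $\varphi(v)=v^{-\theta}\mathbf 1_{v\le v_{1,k}}$ in (3.2). The chain then contributes at most
$$C(m_1+\dots+m_k+\mu_{e_{k+1}})^{1-\theta}.$$
The masses in parentheses come from disjoint sets of half-edges for different chains, so they sum to at most $M$. Concavity and the bound $2|B|$ on the number of chains finish the proof. ∎

### 3.3. Conclusion

Fix a rule for orienting the chains of each configuration. On $A_e$, let $h(e)$ be the forward half-edge of $e$ in $\omega\cup e$, and put
$$X_e=\Phi_{h(e)}(\omega\setminus e),\qquad Y_e=\mu_eX_e^{-\theta}.$$
Off $A_e$, put $X_e=Y_e=0$. Neither variable depends on $\omega_e$. By (FE) and Lemmas 3.2 and 3.3,
$$\sum_e\mathbb EX_e\le c_{\mathsf{FE}}^{-1}\,\mathbb E\sum_{e\notin\omega}X_e\le CM,\qquad\sum_e\mathbb EY_e\le c_{\mathsf{FE}}^{-1}\,\mathbb E\sum_{e\in\omega}Y_e\le CM^{1-\theta}|B|^\theta.\tag{3.3}$$

Since $X_e^{1/r}Y_e^{1-1/r}=\mu_e^{1-1/r}\mathbf 1_{A_e}$, Hölder's inequality gives
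$$\sum_e\mu_e^{1-1/r}\,\mathbb P(A_e)\le CM^{1-1/r}|B|^{1/r}.$$
Letting $\mu_e\downarrow\mathbb P(A_e)^r$ yields $\sum_e\mathbb P(A_e)^r\le C|B|$.

If $B=\{s,t\}$, the sum over closed edges in (3.3) vanishes on $\{s\leftrightarrow t\}$, and the sum over open edges vanishes on its complement. The same computation then gives the bound $C\,\mathbb P(s\nleftrightarrow t)\,\mathbb P(s\leftrightarrow t)^{r-1}$. ∎

## 4. Proof of Theorem 1.2

In this section $c=c_{\mathsf{FE}}$.

### 4.1. The reverse Poincaré inequality

We use a Cramér–Rao argument. Let
$$\sigma_e=\frac{\omega_e}{p_e}-\frac{1-\omega_e}{1-p_e}.$$
Conditioning on the edges other than $e$ gives
$$\mathbb E[f\sigma_e]=\mathbb E\nabla_ef,\qquad\mathbb E\sigma_e=0,\qquad\mathbb E\sigma_e^2\le\frac1{c(1-c)}.$$
By (FKG), $\sigma_e$ is nonincreasing in $\omega_{e'}$ for $e'\ne e$. Hence $\mathbb E[\sigma_e\sigma_{e'}]=\mathbb E\nabla_{e'}\sigma_e\le0$.

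For any $f$, put $a_e=(\mathbb E\nabla_ef)^+$. Then
$$\Big(\sum_ea_e^2\Big)^2=\operatorname{Cov}\Big(f,\sum_ea_e\sigma_e\Big)^2\le\frac{\operatorname{Var}(f)}{c(1-c)}\sum_ea_e^2.$$
This proves the claim for nondecreasing $f$. For general $f$, add the resulting inequalities for $f$ and $-f$. Equality in the monotone case holds for $f=|\omega|$ under Bernoulli percolation with parameter $c$.

### 4.2. An exponential estimate for clusters

Let $g_e=(1-\omega_e)/(1-p_e)-1$, and let $T(\mathcal C)$ be the set of edges with an endpoint in the cluster $\mathcal C$. The next lemma replaces the large-deviation estimate of [1, 6].

**Lemma 4.1.** *Let $\mathcal C_b$ be the cluster of a fixed vertex $b$. For any numbers $t_e\in[0,1]$,*
$$\mathbb E\prod_{e\in T(\mathcal C_b)}(1+t_eg_e)\le1.$$

*Proof.* Write $T(\omega)=T(\mathcal C_b(\omega))$. For $S\subset T(\omega)$, set
$$\pi(S,\omega)=\prod_{e\in S}t_e\prod_{e\in T(\omega)\setminus S}(1-t_e),$$
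and set $\pi(S,\omega)=0$ for other $S$. Expanding the product, the expectation equals
$$\sum_S\ \sum_{\omega:\,\omega\cap S=\emptyset}\pi(S,\omega)\,\frac{\mathbb P(\omega)}{\prod_{e\in S}(1-p_e(\omega))}.$$

For such $\omega$, the chain rule and (FKG) give
$$\mathbb P(S\text{ is closed}\mid\omega\text{ off }S)\le\prod_{e\in S}(1-p_e(\omega)).$$
Indeed, each factor in the chain rule is an average of $1-p_e(\omega')$ over configurations $\omega'\supset\omega$. The fraction above is therefore at most the probability of agreeing with $\omega$ off $S$. The expectation is thus at most
$$\sum_\eta\mathbb P(\eta)\sum_S\pi(S,\eta\setminus S).$$

Fix $\eta$, and let $R$ contain each edge $e$ independently with probability $t_e$. Then $\pi(S,\eta\setminus S)$ is the probability that $R\cap T(\eta\setminus S)=S$. On this event, $\eta\setminus R$ and $\eta\setminus S$ agree on $T(\eta\setminus S)$, so they give $b$ the same cluster. Consequently $S=R\cap T(\eta\setminus R)$. These events are therefore disjoint for different $S$, and the inner sum is at most $1$. ∎

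### 4.3. Proof of (1.2)

We use the double counting of [1, 6]. Let $J_e$ be the event that some endpoint of $e$ is connected to $B$ in $\omega\setminus e$. The number of $B$-clusters touching $e$ is $\mathbf 1_{J_e}+\mathbf 1_{A_e}(1-\omega_e)$.

Given the other edges, $g_e$ has mean zero and second moment at most $1/c$, while $g_e(1-\omega_e)$ has mean $p_e\ge c$. Take $t_e\le1/2$, and use $\log(1+x)\ge x-x^2$ for $x\ge-1/2$. Summing over $B$-clusters gives
$$c\sum_et_e\,\mathbb P(A_e)-\frac2c\sum_et_e^2\le\mathbb E\sum_{\mathcal C}\log\prod_{e\in T(\mathcal C)}(1+t_eg_e)\le|B|.$$
The last step uses $\log z\le z$ and Lemma 4.1 for each $b\in B$. The choice $t_e=c^2\mathbb P(A_e)/4$ gives (1.2). ∎

## 5. Proof of Theorem 1.3

We use Wilson's algorithm and standard facts about electrical networks; see [12, Chapters 2 and 4]. The upper bound adapts the idea of Lawler's third-moment estimate for loop-erased random walk [10].

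### 5.1. The upper bound

Constants here depend only on $K$. Put $c_e=v_e/q$.

*Reduction to spanning forests.* Condition on $\mathcal K=(U,O)$, where $U$ is the set of vertices connected to $B$, and $O$ is the set of open edges that are not pocket edges. Contract the edges of $O$ in the graph induced on $U$. The resulting vertices that contain a point of $B$ are called *roots*. There is one root for each $B$-cluster.

The pocket edges form a spanning forest of this graph with one root in each tree. Every such forest gives the same $\mathcal K$. By (1.3), its conditional probability is $w(\tau)=Z^{-1}\prod_{e\in\tau}c_e$, where $Z$ is a normalizing constant. We use the same formula, with the same $Z$, for other edge sets $\tau$.

Fix a root $s$, and identify all the other roots to a vertex $t$. Write $\langle\,\cdot\,\rangle$ for the expectation over $\mathcal K$ of the sum over $s$. Roots not joined to $t$ in the network are omitted.

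For a self-avoiding path $\gamma$ from $s$ avoiding $t$, let $F(\gamma)$ be the total weight of forests containing $\gamma$. Let $h_\gamma$ be the voltage equal to $0$ on $\gamma$ and $1$ at $t$, for the conductances $c_e$. By Wilson's algorithm, the forests containing $\gamma$ and joining $y$ to $t$ have weight $F(\gamma)h_\gamma(y)$. Hence, for $e=(x,y)$,
$$\phi(A_e,\ \omega_e=0)=\Big\langle\sum_{\gamma:s\to x}F(\gamma)h_\gamma(y)\Big\rangle.\tag{5.1}$$
Adding an edge $f=(z,y)$ with $z\in\gamma$ to such a forest gives
$$w\{\text{spanning trees containing }\gamma\text{ whose }s\text{–}t\text{ path leaves }\gamma\text{ by }f\}=c_fF(\gamma)h_\gamma(y).\tag{5.2}$$

*Counting trees.* Given a spanning tree $\tau$, consider the configuration $\omega'=O\cup\tau$. The $s$–$t$ path of $\tau$ is an oriented chain of $\omega'$. Indeed, its edges are essential and its interior beads are plain. Its end beads are not plain, by Lemma 3.1, since a root lies in no pocket of a forest configuration.

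The triple $(\mathcal K,s,\tau)$ can be recovered from $\omega'$ and this oriented chain, by closing one edge of the chain. Closing that edge also shows that $\phi(\mathcal K)w(\tau)\le C\phi(\omega')$. Lemma 3.1 therefore gives
$$\Big\langle\sum_{\tau\text{ spanning tree}}w(\tau)\Big\rangle\le C|B|.\tag{5.3}$$

Let $J(\gamma)=\sum c_fh_\gamma(y)$, summed over $f=(z,y)$ with $z\in\gamma\setminus\{s\}$. This is the current entering $\gamma$ away from $s$. If $\gamma$ ends at $x$, the trees counted by $F(\gamma)J(\gamma)$ through (5.2) have $x$ in an interior bead of their chain. A vertex lies in an interior bead of at most one chain, and $\tau$ determines $\gamma$. Hence, for every $x$,
$$\Big\langle\sum_{\gamma:s\to x}F(\gamma)\big(1+J(\gamma)\big)\Big\rangle\le C.\tag{5.4}$$
Here the term $1$ contributes $\phi(x\leftrightarrow B)$.

*An energy estimate.* Let $\gamma_j$ consist of the first $j$ steps of $\gamma$, with last edge $e_j$ and endpoint $x_j$. Put
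$$a_j=c_{e_j}h_{\gamma_{j-1}}(x_j)^2,\qquad D(\gamma)=1+\sum_ja_j.$$
Let $\mathcal E(\gamma)$ be the Dirichlet energy of $h_\gamma$, which equals the total current entering $\gamma$.

The difference $h_{\gamma_{j-1}}-h_{\gamma_j}$ vanishes on $\gamma_{j-1}\cup\{t\}$, so it is orthogonal to $h_{\gamma_{j-1}}$ for the Dirichlet form. The edge $e_j$ contributes $a_j$ to its energy. Thus $\mathcal E(\gamma_j)-\mathcal E(\gamma_{j-1})\ge a_j$.

By the maximum principle, the current of $h_\gamma$ entering $s$ is at most $\mathcal E(\gamma_0)$. Therefore
$$D(\gamma)\le1+\mathcal E(\gamma)-\mathcal E(\gamma_0)\le1+J(\gamma).$$

*Conclusion.* Apply Hölder's inequality to (5.1), and use (5.4) and finite energy. This gives
$$\phi(A_e)^3\le C\Big\langle\sum_{\gamma:s\to x}\frac{F(\gamma)h_\gamma(y)^3}{D(\gamma)^2}\Big\rangle.$$
Summing over oriented edges and using (5.2),
$$\sum_e\phi(A_e)^3\le C\Big\langle\sum_\tau w(\tau)\sum_j\frac{a_j}{(1+a_1+\dots+a_{j-1})^2}\Big\rangle,$$
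where the $a_j$ are computed along the $s$–$t$ path of $\tau$.

Write $D_j=1+a_1+\dots+a_j$. Since $a_j\le K$, the $j$th term of the inner sum is at most $(1+K)(D_{j-1}^{-1}-D_j^{-1})$. The inner sum is thus at most $1+K$, and (5.3) proves (1.4).

### 5.2. Optimality

We iterate a two-terminal network, in the manner of Moore and Shannon [13]. A failure of the $\ell^2$ bound for small $q$ was predicted in the last remark of [5], on the basis of conjectured planar exponents.

Let $H$ be a graph with terminals $s,t$ and $N$ distinguished *active* edges. Let $G_0$ be a single active edge. Obtain $G_j$ from $H$ by replacing each active edge with a copy of $G_{j-1}$. For $N\ge2$, the graph $G_j$ has between $N^j$ and $CN^j$ edges.

**Lemma 5.1.** *For every $\alpha<2/3$, there are $H$, $K$, $c>0$ and free random-cluster measures $\phi_j$ on $G_j$, with $v_e,v_e/q\in[1/K,K]$, such that*
$$\sum_e\phi_j(e\text{ is closed and pivotal for }s\leftrightarrow t)\ge cN^{\alpha j}.$$

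*Proof.* For some fixed $\Delta\ge9$, there are arbitrarily large $\Delta$-regular graphs whose transition matrix $P$ has all nontrivial eigenvalues in $[-1/10,1/10]$; see [11]. Take such a graph $\Gamma$ with $m\ge16$ vertices.

To form $H$, replace each edge of $\Gamma$ by a path of $\ell=\lceil\Delta\sqrt m\rceil$ active edges. Join every vertex of $\Gamma$ to both $s$ and $t$ by *passive* edges. Then $N\le\Delta^2m^{3/2}$, so $m\ge N^\alpha$ for large $m$.

Take $q=\varepsilon^2$. Give active edges weight $\varepsilon$ and passive edges weight $\lambda\varepsilon$. A configuration with $k$ clusters and cycle rank $z$ then carries the power $\varepsilon^{|V(H)|+k+z}$. As $\varepsilon\to0$, spanning trees dominate on $\{s\leftrightarrow t\}$, and two-tree spanning forests dominate on the complement.

As a two-terminal network, $H$ is equivalent to one edge of weight
$$v_{\rm eff}=q\,\frac{\phi(s\leftrightarrow t)}{\phi(s\nleftrightarrow t)}.$$
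By Kirchhoff's formula, $v_{\rm eff}/\varepsilon$ converges, locally uniformly in $\lambda$, to the effective conductance of $H$ with conductances $1$ and $\lambda$. That conductance is $m\lambda/2$, because all nonterminal vertices have voltage $1/2$. By continuity we may choose $\lambda=\lambda(\varepsilon)\to2/m$ with $v_{\rm eff}=\varepsilon$.

Let $u$ be the mean number of closed pivotal active edges of $H$, given $s\nleftrightarrow t$. We show that $u\ge m$ for small $\varepsilon$.

The limiting forest induces the weighted forest on $\Gamma\cup\{s,t\}$ rooted at $s,t$, with conductances $1/\ell$ and $2/m$. At each step, the associated walk jumps to a uniformly chosen terminal with probability
$$\chi=\frac{4\ell}{4\ell+\Delta m}\ge\frac2{\sqrt m}.$$
For independent walks from adjacent vertices $x,y$, the expected number of intersections in $\Gamma$ is
$$\sum_{n\ge1}(n+1)(1-\chi)^nP^n(x,y)\le\frac1{m\chi^2}+\sum_{n\ge1}(n+1)10^{-n}<\frac12.$$
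By Wilson's algorithm, $x$ and $y$ lie in different trees with probability at least $1/4$. In that case the path replacing $xy$ has exactly one closed edge, and this edge is pivotal. Hence $\lim_{\varepsilon\to0}u\ge\Delta m/8>m$. Fix $\varepsilon$ with $u\ge m$.

Use these weights on $G_j$. By induction, each $G_j$ has effective weight $\varepsilon$. The connection states of the copies of $G_{j-1}$, together with the states of the passive edges of $H$, therefore have law $\phi_1$. Given these states, the copies are independent, each with law $\phi_{j-1}$ conditioned on its state.

It follows that the mean number of closed pivotal active edges of $G_j$, given $s\nleftrightarrow t$, is $u^j$. Finally, $\phi_j(s\nleftrightarrow t)=q/(q+\varepsilon)$ does not depend on $j$. ∎

For $1\le r<3$, Hölder's inequality now gives $\sum_e\phi_j(A_e)^r\ge cN^{j(\alpha r-r+1)}$. This diverges when $\alpha$ is close enough to $2/3$, which completes the proof of Theorem 1.3. ∎

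## 6. Proofs of the applications

### 6.1. Proof of Theorem 2.1

Let $r=1/\kappa$. Apply Theorem 1.1, 1.3 or 1.2 to $\Lambda_m$ with $B=\partial\Lambda_m$. The bound (1.4) passes to mixtures by convexity.

The box contains at least $m^d$ translates $f$ of $e$, and $A_2^f(2m)\subset A_f(B)$ for each of them. Hence
$$m^d\,\mathbb P[A_2^e(2m)]^r\le Cm^{d-1}.$$
Since $A_2^e(n)$ decreases in $n$, the first claim follows.

For the second claim, let $\pi_n$ be the probability in question. Add each vertex of $\Lambda_m$ to $B$ independently with probability $1/n$. If a vertex of the box lies in a cluster with at least $n$ vertices, then its cluster within the box either reaches $\partial\Lambda_m$ or has at least $n$ vertices.

The average of $\mathbb P(A_f(B))$ over $B$ is therefore at least $(1-\mathrm e^{-1})^2\pi_n$. By Jensen's inequality,
$$m^d\pi_n^r\le C(m^{d-1}+m^d/n).$$
Let $m\to\infty$. ∎

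### 6.2. Proof of Theorem 2.2

Fix $\alpha\in(1-\kappa,2/3)$, and take $G_j$ and $\phi_j$ from Lemma 5.1. We simulate $\phi_j$ in a long thin box of volume at most $N^jj^C$. Throughout, $j$ is large and constants do not depend on $j$.

*Step 1: a drawing of $G_j$.* Number the edges $1,\dots,E_j$ so that every copy of every $G_i$ receives consecutive numbers. For a vertex $u$, let $I_u$ be the smallest interval containing the numbers of its edges.

Every nonterminal vertex is created as a nonterminal vertex of $H$ at some level. Assign it a track $a(u)\in\{1,\dots,Cj\}$ that encodes this level and this vertex of $H$. Give $s$ and $t$ their own tracks. Vertices on the same track then have disjoint intervals. Extend $I_s$ and $I_t$ to the left as far as $-E_j$.

In $\mathbb Z^3\subset\mathbb Z^d$, draw $u$ as the segment $10I_u\times\{10a(u)\}\times\{0\}$. Draw the edge numbered $f$, with endpoints $u,u'$, in the plane $x_1=10f$. It rises from $u$ to height $10$, moves to the track of $u'$, and descends. Its site at height $5$ above $u$ is its *switch*.

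*Step 2: a product measure.* Put $\rho=j^2$, $R=j^4$ and $p_0=1/(4d)$. Replace each site $z$ of the drawing by the cube $Rz+[0,R]^d$. The cubes other than switches are called *conducting*. Enclose everything in a box, the *tube*, with a margin of ten cubes. Its volume is at most $N^jj^C$.

Under $\mathbb P_0$, the edges of the tube are independent, with the following parameters:

- edges of conducting cubes have parameter $1-p_0$;
- the remaining edges of switch cubes have parameter $p_*\in[p_0,1-p_0]$;
- all other edges, called *insulating*, have the subcritical parameter $p_0$.

The *block* of $f$ is the cube of side $3R$ centred on its switch cube. Blocks are disjoint. Let $\eta_f$ indicate that the block of $f$ has a vertical open crossing.

Let $\mathcal G$ be the event that all of the following hold.

**(a)** Every open path of insulating edges has diameter less than $\rho$.

**(b)** Every cube of side $R$ inside the conducting region has a cluster touching all its faces, and no other cluster of diameter at least $R/2$.

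**(c)** The bottom third and the top third of each block each contain at most one vertically crossing cluster.

There are at most $N^jj^C$ local conditions here. Each fails with $\mathbb P_0$-probability at most $C\mathrm e^{-c\rho}$. For (a), this follows by counting paths. For (b), it is the standard supercritical block estimate; see [15] and [7, Section 7.4].

For (c), fix $x,y$ on the bottom face of the third in question, and measure heights from that face. Reveal its insulating edges, and assume that they satisfy (a). For $h=2\rho,4\rho,\dots$ with $h+\rho\le R$, reveal the conducting edges having an endpoint below height $h$.

If $x$ is to reach the top, its revealed cluster must contain a vertex of the conducting cube with height in $[h,h+\rho]$. To see this, consider the first unrevealed edge of an open path to the top. The same holds for $y$.

The conducting slab at these heights is unrevealed, and it connects any two given vertices with probability at least some $\delta>0$. This follows from Harris's inequality and the uniform lower bound on connection probabilities inside supercritical planar squares, since at most $d+2$ such squares are needed. So $x$ and $y$ both reach the top without being connected with probability at most $(1-\delta)^{R/(2\rho)-2}$. Summing over $x,y$ proves the estimate for (c).

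The estimates for (a) and (b) also show that $\mathbb P_0(\eta_f=1)$ tends to $0$ when $p_*=p_0$, and to $1$ when $p_*=1-p_0$. Choose $p_*$ so that it equals $1/2$.

*Step 3: imposing the law $\phi_j$.* Define
$$\mathbb Q(\omega)=2^{E_j}\,\phi_j(\eta(\omega))\,\mathbb P_0(\omega).$$
Under $\mathbb Q$, the field $\eta$ has law $\phi_j$. Given $\eta$, the blocks are independent, with their conditional $\mathbb P_0$-laws. Changing one lattice edge changes at most one $\eta_f$, so $\mathbb Q$ satisfies (FE) uniformly in $j$.

An event involving $k$ blocks has $\mathbb Q$-probability at most $2^k$ times its $\mathbb P_0$-probability. Each local condition involves boundedly many blocks, so
$$\mathbb Q(\mathcal G^c)\le N^jj^C\mathrm e^{-cj^2}.\tag{6.1}$$

Let $Q_s,Q_t$ be the leftmost cubes of the segments of $s,t$. On $\mathcal G$,
$$Q_s\leftrightarrow Q_t\ \text{in }\omega\quad\Longleftrightarrow\quad s\leftrightarrow t\ \text{in }\eta.\tag{6.2}$$
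Indeed, by (a), an open path from $Q_s$ or $Q_t$ stays within distance $\rho$ of the cubes of the drawing. It can pass from the region of one vertex to that of another only by crossing a block vertically. Conversely, (b) joins the large clusters of adjacent conducting cubes, and (c) joins a crossing of a block to the large clusters on both sides of its switch.

The Poincaré inequality for product measures gives
$$\tfrac14=\operatorname{Var}_0(\eta_f)\le\sum_e\mathbb P_0(e\text{ is closed and pivotal for }\eta_f).$$
So, given $\eta_f=0$, the block of $f$ contains on average at least $1/2$ such edges.

By Lemma 5.1, on average at least $cN^{\alpha j}$ closed lattice edges $e$ are pivotal for $\{s\leftrightarrow t\text{ in }\eta\}$. By (6.1) and (FE), discarding those for which $\omega$ or $\omega\cup e$ is outside $\mathcal G$ changes this mean by $o(1)$.

For each remaining edge, (6.2) shows that its endpoints lie in distinct clusters reaching $Q_s$ and $Q_t$. Both cubes are at distance at least $N^j$ from every block. By (a), neither cluster reaches the boundary of the tube. Thus $A_2^e(N^j)$ occurs, whatever the configuration outside the tube.

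*Step 4: translation invariance.* Tile $\mathbb Z^d$ with vertex-disjoint translates of the tube, carrying independent samples of $\mathbb Q$. Open the edges between tubes independently with probability $p_0$. Then apply a uniform shift modulo the periods and a uniform permutation of the coordinates.

The resulting measure $\mathbb P_j$ is translation invariant. It satisfies (FE) uniformly in $j$, since (FE) is preserved by mixtures. For every edge $e$,
$$\mathbb P_j[A_2^e(N^j)]\ge N^{-(1-\alpha)j}j^{-C}.$$

Let $\mathbb P$ be the mixture of the $\mathbb P_j$, over large $j$, with weights proportional to $j^{-2}$. For $N^{j-1}<n\le N^j$,
$$\mathbb P[A_2^e(n)]\ge c\,n^{-(1-\alpha)}(\log n)^{-C}.$$
Since $1-\alpha<\kappa$, this exceeds $n^{-\kappa}$ for all large $n$. ∎
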